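\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\te}{\theta}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\setcounter{tocdepth}{1}

\title{Monge-Amp\`ere energy classes through test potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

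\begin{abstract}
We characterize the weighted energy classes of a big cohomology class by the
finiteness of a supremum over test potentials. This gives a short proof of
Di~Nezza's theorems on the bimeromorphic invariance of these classes and on
their behaviour under sums. Convex and concave weights are handled together,
using only the basic properties of the non-pluripolar product.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$, let $\a$ be a big class
on $X$, and let $\cT_\a(X)$ be the set of closed positive $(1,1)$-currents in
$\a$. Building on \cite{BT,GZ}, Boucksom, Eyssidieux, Guedj and Zeriahi
\cite{BEGZ} attached to each $T\in\cT_\a(X)$ a \emph{non-pluripolar} measure
$\langle T^n\rangle$ of mass at most $\vol(\a)$. The currents reaching this bound
form the class $\cE(X,\a)$. Each weight $\chi$ singles out a subclass
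$\cE_\chi(X,\a)$ of currents with \emph{finite $\chi$-energy}.

The purpose of this note is to give a simple proof of the following two theorems
of Di~Nezza \cite[Theorems A and B]{DN}. In both, $\chi$ is any weight in
$\cW^-\cup\cW^+_M$ (see Section~\ref{sec:prel}).

\begin{thmA}
Let $f:X\dashrightarrow Y$ be a bimeromorphic map of compact K\"ahler manifolds
and let $\a$ be a big class on $X$. Then
\begin{itemize}
\item[1)] $f_\star\langle T^n\rangle=\langle(f_\star T)^n\rangle$ for all
$T\in\cT_\a(X)$.
\end{itemize}
If moreover $f_\star(\cT_\a(X))=\cT_{f_\star\a}(Y)$, then
\begin{itemize}
\item[2)] $f_\star(\cE(X,\a))=\cE(Y,f_\star\a)$;
\item[3)] $f_\star(\cE_\chi(X,\a))=\cE_\chi(Y,f_\star\a)$.
\end{itemize}
\end{thmA}

The hypothesis in 2) and 3) is called \emph{Condition} (V). By
\cite[Theorem 3.5]{DFT} it amounts to $\vol(\a)=\vol(f_\star\a)$, a fact that we
shall not need.

\begin{thmB}
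Let $\a,\b$ be big classes on $X$, and let $T\in\cT_\a(X)$, $S\in\cT_\b(X)$.
\begin{itemize}
\item[1)] If $T+S\in\cE(X,\a+\b)$, then $T\in\cE(X,\a)$ and $S\in\cE(X,\b)$.
\item[2)] If $T+S\in\cE_\chi(X,\a+\b)$, then $T\in\cE_\chi(X,\a)$ and
$S\in\cE_\chi(X,\b)$.
\end{itemize}
When $\a$ and $\b$ are K\"ahler, the converses hold:
\begin{itemize}
\item[3)] if $T\in\cE(X,\a)$ and $S\in\cE(X,\b)$, then $T+S\in\cE(X,\a+\b)$;
\item[4)] if $T\in\cE_\chi(X,\a)$ and $S\in\cE_\chi(X,\b)$, then
$T+S\in\cE_\chi(X,\a+\b)$.
\end{itemize}
\end{thmB}

Fix a smooth form $\te\in\a$. Three things enter the definition of the energy
classes: the volume, the extremal potential $V_\te$, and the Monge-Amp\`ere
measures of the potential $\f$ under study. All three must be followed when the
class or the manifold changes. We replace the definition by a criterion in which
none of them appears. Put $h(s)=-\chi(-s)$ for $s\ge0$ and $h(s)=0$ for $s\le0$.

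\begin{thmC}
A $\te$-psh function $\f$ belongs to $\cE_\chi(X,\te)$ if and only if
\[
N_\te(\f):=\sup\Big\{\int_X h(u-\f)\,\langle(\te+dd^cu)^n\rangle\ :\
u\in\PSH(X,\te),\ u\le0\Big\}<+\infty .
\]
\end{thmC}

No derivative of $\f$ occurs here. To move from one class to another it is
therefore enough to move the test potential $u$. For Theorem~A we push $u$
forward, for the first half of Theorem~B we add to it a potential of $S$, and for
the second half we multiply it by a small constant.

Let us compare this with earlier work. In \cite{DN} the weighted statements are
obtained by approximating $\f$ and invoking the energy theory of \cite{GZ,BEGZ},
which is built on integration by parts and treats convex and concave weights
separately. The second half of Theorem~B uses in addition a change of K\"ahler
form and the convexity theorems of \cite{GZ}. Darvas, Di~Nezza and Lu
\cite[Theorem 1.3]{DDL} extended the unweighted part of Theorem~B to more pairs
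of big classes, by means of envelopes and weak geodesics. We use none of these
tools: our only inputs from pluripotential theory are (P1) and (P2) below. We do
not recover the extension in \cite{DDL}, and the capacity estimates of
\cite[Section 4]{DN} are a separate matter, not discussed here.

We are not aware of an earlier statement of Theorem~C, but its ingredients are
classical. The first step of its proof is the usual argument for the comparison
principle \cite{GZ,BEGZ}. Applying that principle to sublevel sets, and averaging
a potential with $V_\te$, are standard devices; see \cite[Lemma 5.1]{GZ},
\cite[Section 2]{BEGZ}, and \cite[Chapter 6]{DDL2}, where both kinds of weights
are also treated through one growth condition. The shape of $N_\te$ recalls the
Monge-Amp\`ere capacity and, for $h(s)=s$, the inequality expressing the concavity
of the Monge-Amp\`ere energy. Part 1) of Theorem~A is a matter of locality, and
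there our argument is that of \cite{DN}; see also \cite[Remark 1.7]{BEGZ}.

The note is arranged as follows. Section~\ref{sec:prel} fixes the notation. In
Section~\ref{sec:test} we prove Theorem~C and deduce a transfer principle
(Proposition~\ref{transfer}). Theorem~A is proved in Section~\ref{sec:bim} and
Theorem~B in Section~\ref{sec:sums}.

\section{Preliminaries}\label{sec:prel}

\subsection{Big classes}

Throughout, $X$ and $Y$ are connected compact K\"ahler manifolds of dimension
$n$. A class $\a\in H^{1,1}(X,\R)$ is \emph{big} if it contains a current
dominating a K\"ahler form. Given a smooth closed form $\te\in\a$, the elements
of $\cT_\a(X)$ are the currents $\te_u:=\te+dd^cu$ with $u\in\PSH(X,\te)$, and
$u$ is unique up to a constant. We write
\[
V_\te:=\sup\{u\in\PSH(X,\te):u\le0\},\qquad \MA_\te(u):=\langle\te_u^n\rangle .
\]
The function $V_\te$ is $\te$-psh, and $\vol(\a)=\int_X\MA_\te(V_\te)>0$. We use
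the following two facts.

\begin{itemize}
\item[(P1)] \cite[Propositions 1.4 and 1.6]{BEGZ} The non-pluripolar product of
closed positive $(1,1)$-currents on $X$ is a positive current of finite mass that
does not charge pluripolar sets. It is defined locally, so it commutes with
restrictions and biholomorphisms. It is symmetric and multilinear; in particular
$\langle T^n\rangle\le\langle T'^n\rangle$ on any open set where $T\le T'$. It is
local in the plurifine topology; in particular
$\MA_\te(\max(u,w))=\MA_\te(u)$ on $\{u>w\}$.
\item[(P2)] \cite[Theorem 1.16, Proposition 1.20]{BEGZ} One has
$\int_X\MA_\te(u)\le\vol(\a)$ for all $u\in\PSH(X,\te)$, with equality if
$u-V_\te$ is bounded. In a class that is not big, $\langle T^n\rangle=0$.
\end{itemize}

Relations involving differences of quasi-psh functions are understood outside a
pluripolar set. By (P1), such sets are negligible for all the measures below.

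\subsection{Finite energy classes}

A \emph{weight} is a continuous increasing function $\chi:\R^-\to\R^-$, smooth
away from $0$, with $\chi(0)=0$ and $\chi(-\infty)=-\infty$. The convex weights
form the set $\cW^-$. The concave weights with $|t\chi'(t)|\le M|\chi(t)|$ form
the set $\cW^+_M$. Fix $\chi\in\cW^-\cup\cW^+_M$ and let $h:\R\to\R^+$ be as in
the introduction. On $(0,+\infty)$ the function $h(s)/s$ is non-increasing in the
first case, and $h(s)/s^M$ is non-increasing in the second. So, with $D=2$ or
$D=2^M$,
\begin{equation}\label{doubling}
h(2a)\le D\,h(a),\qquad h(a+b)\le D\big(h(a)+h(b)\big)\qquad(a,b\in\R),
\end{equation}
the second inequality following from the first since $a+b\le2\max(a,b)$.

\begin{defi}
For $\f\in\PSH(X,\te)$ set
\[
\mu_\f:=\sum_{j=0}^n\langle\te_\f^j\wedge\te_{V_\te}^{n-j}\rangle,\qquad
E_\chi(\f):=\frac1{n+1}\int_Xh(V_\te-\f)\,d\mu_\f .
\]
We write $\f\in\cE(X,\te)$ if $\int_X\MA_\te(\f)=\vol(\a)$, and
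$\f\in\cE_\chi(X,\te)$ if in addition $E_\chi(\f)<+\infty$. The corresponding
sets of currents $\te_\f$ are $\cE(X,\a)$ and $\cE_\chi(X,\a)$.
\end{defi}

By \eqref{doubling} and (P2), adding a constant to $\f$ affects the finiteness of
neither $E_\chi(\f)$ nor $N_\te(\f)$. We may therefore always assume $\f\le0$,
that is, $\f\le V_\te$.

The next observation is well known (see \cite[Proposition 2.11]{BEGZ}). It
reduces each unweighted statement to its weighted version.

\begin{lem}\label{union}
Given finitely many potentials of full mass, in possibly different big classes,
there is a weight $\chi\in\cW^-$ for which they all have finite energy.
\end{lem}

\begin{proof}
By dominated convergence we can choose $t_k\ge2^k$, $k\ge1$, such that
$\int_X(1-e^{(\f-V_\te)/t_k})\,d\mu_\f\le2^{-k}$ for each of the given potentials
$\f\le0$. Take $h(s)=\sum_k(1-e^{-s/t_k})$ for $s\ge0$. This function is smooth,
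concave, increasing and unbounded.
\end{proof}

\section{Energy classes and test potentials}\label{sec:test}

\subsection{The criterion}

We prove Theorem~C in a quantitative form.

\begin{thm}\label{criterion}
Let $\f\le0$ be $\te$-psh. Then $\f\in\cE_\chi(X,\te)$ if and only if
$N_\te(\f)<+\infty$, and in that case
\[
N_\te(\f)\le(n+1)E_\chi(\f)\le2^nD\,N_\te(\f).
\]
\end{thm}

\begin{proof}
Write $V=V_\te$ and $\MA=\MA_\te$.

Assume that $\f$ has full mass. Let $u\le0$ be $\te$-psh and let $s>0$. Applying
(P1) and (P2) to $\max(\f,u-s)$ we get
\[
\int_{\{\f<u-s\}}\MA(u)+\int_{\{\f>u-s\}}\MA(\f)\le\vol(\a)=\int_X\MA(\f).
\]
Since $u\le V$, it follows that
\[
\int_{\{u-\f>s\}}\MA(u)\le\int_{\{V-\f\ge s\}}\MA(\f).
\]
Integrating against $dh(s)$ and taking the supremum over $u$ gives
\[
N_\te(\f)\le\int_Xh(V-\f)\,\MA(\f)\le(n+1)E_\chi(\f).
\]

Conversely, assume $N_\te(\f)<+\infty$. For $0<t\le+\infty$ put
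$\f_t=\max(\f,V-t)$, so that $\f_\infty=\f$, and use the test potential
$u=(\f_t+V)/2$. We have $V-\f\le2(u-\f)$, and $\mu_{\f_t}\le2^n\MA(u)$ by
multilinearity. Hence, by \eqref{doubling},
\begin{equation}\label{test}
\int_Xh(V-\f)\,d\mu_{\f_t}\le2^nD\,N_\te(\f).
\end{equation}
For $t=+\infty$ this is the required bound on $E_\chi(\f)$. It remains to see
that $\delta:=\vol(\a)-\int_X\MA(\f)$ is zero. For finite $t$, the measure
$\MA(\f_t)$ has total mass $\vol(\a)$ and equals $\MA(\f)$ on $\{\f>V-t\}$, so it
gives mass at least $\delta$ to $\{V-\f\ge t\}$. As $\MA(\f_t)\le\mu_{\f_t}$,
\eqref{test} yields $\delta\,h(t)\le2^nD\,N_\te(\f)$. Letting $t\to+\infty$ we
obtain $\delta=0$.
\end{proof}

\subsection{Changing the class}

Theorem~A and the first half of Theorem~B will both follow from the next
statement.

\begin{pro}\label{transfer}
Let $\te$ and $\eta$ be smooth closed forms with big classes on $X$ and $Y$.
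Identify a dense Zariski open subset $U$ of $X$ with one of $Y$ by a
biholomorphism. Let $g$ be an $(\eta-\te)$-psh function on $U$ such that, for
every $u\in\PSH(X,\te)$, the function $u+g$ extends from $U$ to some
$u'\in\PSH(Y,\eta)$. Then
\[
\f'\in\cE_\chi(Y,\eta)\Longrightarrow\f\in\cE_\chi(X,\te),\qquad
\f'\in\cE(Y,\eta)\Longrightarrow\f\in\cE(X,\te).
\]
\end{pro}

\begin{proof}
Let $C=\sup_Y(V_\te)'$. If $u\le0$ is $\te$-psh, then $u\le V_\te$. So $u'\le C$
on $U$, hence on $Y$, and $u'-C$ is a test potential for $N_\eta$. On $U$ we have
\[
u-\f=(u'-C)-(\f'-C),\qquad \MA_\te(u)\le\MA_\eta(u'-C),
\]
the latter because $\eta_{u'}=\te_u+(\eta-\te+dd^cg)\ge\te_u$. Since $\MA_\te(u)$
is carried by $U$, we get $N_\te(\f)\le N_\eta(\f'-C)$. Theorem~\ref{criterion}
gives the first implication, and Lemma~\ref{union} then gives the second.
\end{proof}

Taking $U=X=Y$ and $g$ smooth with $dd^cg=\te-\eta$, we see in passing that
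$\cE_\chi(X,\a)$ does not depend on the choice of $\te\in\a$.

\section{Bimeromorphic invariance}\label{sec:bim}

Let $f:X\dashrightarrow Y$ be bimeromorphic, and let $\pi_1:\Gamma\to X$,
$\pi_2:\Gamma\to Y$ be the projections from a resolution of its graph. Choose
dense Zariski open subsets of $X$, $\Gamma$ and $Y$ that are identified by
$\pi_1$ and $\pi_2$, and call all three $U$. On closed smooth $(1,1)$-forms,
closed positive $(1,1)$-currents and their classes one sets
$f_\star=(\pi_2)_\star\pi_1^\star$. Thus $f_\star T=T$ on $U$. As in \cite{DN},
the image under $f$ of a non-pluripolar product is its restriction to $U$,
extended by zero to $Y$.

\begin{proof}[Proof of Theorem A]
For closed positive $(1,1)$-currents $T_1,\dots,T_p$ on $X$, the currents
\[
f_\star\langle T_1\wedge\dots\wedge T_p\rangle\qquad\text{and}\qquad
\langle f_\star T_1\wedge\dots\wedge f_\star T_p\rangle
\]
agree on $U$ and put no mass on the analytic set $Y\setminus U$, by (P1). They
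are therefore equal, which proves 1). With (P2), this also shows that $f_\star\a$
is big.

Pick smooth forms $\te\in\a$ and $\eta\in f_\star\a$. By the
$\partial\bar\partial$-lemma, $f_\star\te=\eta+dd^cg$ for a distribution $g$ on
$Y$. On $U$ we have $dd^cg=\te-\eta$, so $g$ is smooth there. For
$u\in\PSH(X,\te)$,
\[
0\le f_\star\te_u=\eta+dd^c\big(g+(\pi_2)_\star(u\circ\pi_1)\big).
\]
Hence $u+g$ extends from $U$ to a function $u'\in\PSH(Y,\eta)$, and
$\eta_{u'}=f_\star\te_u$.

Condition (V) says that every $w\in\PSH(Y,\eta)$ has the form $u'+c=(u+c)'$ for
some $u$ and some constant $c$. Thus $w-g$ always extends to a $\te$-psh function
on $X$. So Proposition~\ref{transfer} applies from $X$ to $Y$ with $g$, and from
$Y$ to $X$ with $-g$. It shows that a current $T\in\cT_\a(X)$ has full mass, or
lies in $\cE_\chi$, exactly when $f_\star T$ does. Since $f_\star$ maps
$\cT_\a(X)$ onto $\cT_{f_\star\a}(Y)$, this proves 2) and 3).
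\end{proof}

\section{Sums of currents}\label{sec:sums}

\begin{proof}[Proof of Theorem B]
Write $T=\te_1+dd^c\f$ and $S=\te_2+dd^c\psi$ with $\te_1\in\a$, $\te_2\in\b$
smooth and $\f,\psi\le0$. Set $\eta=\te_1+\te_2$.

For 1) and 2), apply Proposition~\ref{transfer} with $U=X=Y$, $\te=\te_1$ and
$g=\psi$. Then exchange the roles of $T$ and $S$.

Suppose now that $\a$ and $\b$ are K\"ahler. Take for $\te_1,\te_2$ K\"ahler
forms, and fix $0<\e\le1/2$ with $\e\eta\le\te_i$ for $i=1,2$. Let $u\le0$ be
$\eta$-psh. Then $\te_i+dd^c(\e u)\ge\e\,\eta_u$, so $\e u$ is a test potential
for both $\te_1$ and $\te_2$, and
\[
\MA_\eta(u)\le\e^{-n}\MA_{\te_i}(\e u),\qquad
u-(\f+\psi)\le(\e u-\f)+(\e u-\psi).
\]
By \eqref{doubling} we conclude that
\[
N_\eta(\f+\psi)\le D\,\e^{-n}\big(N_{\te_1}(\f)+N_{\te_2}(\psi)\big).
\]
Theorem~\ref{criterion} gives 4), and 3) follows from 4) by Lemma~\ref{union}.
\end{proof}

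\begin{rem}
The K\"ahler assumption served only to provide $\e$. Some assumption is needed,
since both 3) and 4) fail for general big classes \cite[Section 3.2]{DN}.
\end{rem}

\begin{rem}
Let $\f,\psi$ be $\te$-psh, with $\{\te\}$ any big class, and let $0<\lambda<1$.
The inequality $u-\lambda\f-(1-\lambda)\psi\le\max(u-\f,u-\psi)$ gives
\[
N_\te(\lambda\f+(1-\lambda)\psi)\le N_\te(\f)+N_\te(\psi).
\]
Theorem~C therefore also shows that $\cE_\chi(X,\te)$ is convex. This was
conjectured in \cite[Remark 2.16]{BEGZ} and proved in \cite[Corollary 2.12]{DDL}
using Monge-Amp\`ere equations, and again in \cite{Vu} by integration by parts.
\end{rem}

\end{document}
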